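\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Theorem \ref{thm:main}}
\newtheorem*{wtheorem}{Theorem \ref{thm:witt}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Jc}{\mathcal J}
\newcommand{\mb}{\mathbf m}
\newcommand{\pb}{\mathbf p}
\newcommand{\qb}{\mathbf q}

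\begin{document}
\title[Enveloping algebras of simple graded Lie algebras]
{Enveloping algebras of simple graded Lie algebras: an elementary proof of non-Noetherianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch and Mathieu proved that a simple $\Z^n$-graded Lie algebra with Noetherian enveloping algebra has finite dimension. We give a short proof that uses no classification result and includes the case of the Witt algebra.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed and has characteristic zero. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the enveloping algebra $U(L)$ of a Lie algebra $L$ is Noetherian when $\dim L<\infty$. The problem of finding other examples goes back at least to R.~Amayo and I.~Stewart \cite[Question 27]{AS}, and S.~Sierra and C.~Walton predicted that there are none.

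\begin{conjecture}\cite{SW}
If $U(L)$ is Noetherian, then $\dim L<\infty$.
\end{conjecture}

Using noncommutative projective geometry, they settled the case of the \emph{Witt algebra} $W(1)\coloneqq\Der K[t]$. They later gave a second proof in \cite{SW2}.

\begin{theorem}\label{thm:SW}\cite{SW}
The algebra $U(W(1))$ is not Noetherian.
\end{theorem}

Our subject is the following generalization, due to N.~Andruskiewitsch and O.~Mathieu. As in their paper, gradings have finite-dimensional components, and ``simple'' refers to graded ideals only.

\begin{theorem}\label{thm:main}\cite[Theorem 1.3]{AM}
If $\Lc$ is a simple $\Z^n$-graded Lie algebra and $\dim\Lc=\infty$, then $U(\Lc)$ is not Noetherian.
\end{theorem}

The proof in \cite{AM} is a case analysis. It relies on Theorem \ref{thm:SW}, on Kac's work on local and contragredient Lie algebras \cite{Kac}, and on substantial parts of Mathieu's classification of the simple graded Lie algebras of finite growth \cite[Theorem 4, Lemma 7.9, Proposition 8.9]{M92}. Mathieu \cite{M26a} has since extended Theorem \ref{thm:main} to perfect $\Z^n$-graded Lie algebras, and his treatment of the simple case rests on \cite{AM} and the same classification. We do not consider that extension.

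The proof given here quotes nothing from Lie theory except the PBW theorem. Following \cite{M26a}, call a Lie algebra \emph{strongly Noetherian} if each of its subalgebras is finitely generated. We prove Theorem \ref{thm:SW} in a few lines, and we prove the next statement directly.

\begin{theorem}\label{thm:witt}
An infinite-dimensional simple $\Z^n$-graded Lie algebra which is strongly Noetherian has a subalgebra isomorphic to $W(1)$.
\end{theorem}

This statement is implicit in \cite{AM} and is contained in the classification of \cite{M26a}, so our contribution is its proof. The main point is that, in a strongly Noetherian graded Lie algebra, a positive filtration grows at least linearly with the degree (Lemma \ref{linear}). In Section \ref{sec:der} we deduce that the grading has rank one and that $\Lc_0$ is spanned by an element acting as the degree. This removes the need for a case analysis. In Section \ref{sec:witt} a trace argument produces the Witt subalgebra, and Section \ref{sec:main} contains the proofs of Theorems \ref{thm:SW} and \ref{thm:main}. Some steps have precedents in \cite{AM, M86, M26b, PT}, which are indicated where they occur.

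\section{Conventions and Preliminaries}

\subsection{\it Conventions about graded Lie algebras}

\

\medbreak\noindent
A \emph{$\Z^n$-graded Lie algebra} is a Lie algebra $\Lc=\oplus_{\mb\in\Z^n}\Lc_\mb$ such that $[\Lc_\mb,\Lc_\pb]\subset\Lc_{\mb+\pb}$ and $\dim\Lc_\mb<\infty$ for all $\mb,\pb$. Its \emph{support} is
\[
\Supp\Lc\coloneqq\{\mb\in\Z^n\mid\Lc_\mb\neq0\}.
\]
It is \emph{simple} if $\dim\Lc\geq2$ and its only graded ideals are $0$ and $\Lc$. In that case $\Lc$ is not abelian, so its center is zero and $[\Lc,\Lc]=\Lc$.

We write $|\mb|$ for the Euclidean norm, and $\Lc^+\coloneqq\oplus_{m>0}\Lc_m$ when $n=1$. Note that a finitely generated graded subalgebra has a finite set of homogeneous generators. Since $U(L)$ is isomorphic to its opposite algebra, Noetherianity may be tested on right ideals.

\subsection{\it Strongly Noetherian Lie algebras}

\

\medbreak\noindent
The first lemma is standard, cf. \cite[Lemma 1.7]{SW}.

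\begin{lemma}\label{basic}
Suppose that $U(L)$ is Noetherian. Then $L$ is strongly Noetherian, and $U(S)$ is Noetherian for every subalgebra $S$ of $L$.
\end{lemma}

\begin{proof}
The PBW theorem gives $SU(L)\cap L=S$, and $IU(L)\cap U(S)=I$ for every right ideal $I$ of $U(S)$. So the ascending chain condition passes from the right ideals of $U(L)$ to the subalgebras of $L$ and to the right ideals of $U(S)$.
\end{proof}

By a \emph{positive filtration} in a $\Z^n$-graded Lie algebra $\Lc$ we mean a family of graded subspaces $F^s$, indexed by the real numbers $s>0$, such that
\[
F^{s+t}\subset F^s\quad\text{and}\quad [F^s,F^t]\subset F^{s+t}\qquad\text{for all }s,t>0.
\]
The union of the $F^s$ need not be $\Lc$.

\begin{lemma}\label{linear}
Let $(F^s)$ be a positive filtration in a strongly Noetherian $\Z^n$-graded Lie algebra $\Lc$. There is $\varepsilon>0$ such that
\[
F^s\cap\Lc_\mb\subset F^{\varepsilon|\mb|}\qquad\text{for all $s>0$ and all $\mb\neq0$.}
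\]
\end{lemma}

\begin{proof}
The graded subalgebra $F=\cup_{s>0}F^s$ has a finite set of homogeneous generators. Choose $a,d>0$ such that these generators lie in $F^a$ and their degrees have norm at most $d$. Then $F\cap\Lc_\mb$ is spanned by iterated brackets of at least $|\mb|/d$ generators, so we can take $\varepsilon=a/d$.
\end{proof}

\subsection{\it Two consequences of simplicity}

\

\medbreak\noindent
Let $\Lc$ be a simple $\Z^n$-graded Lie algebra. The next lemma is an instance of \cite[Lemma 6]{M86}.

\begin{lemma}\label{MM}
Let $H$ be a subgroup of $\Z^n$ which does not contain $\Supp\Lc$, and set $\Mc=\oplus_{\mb\notin H}\Lc_\mb$. Then $\Lc=\Mc+[\Mc,\Mc]$.
\end{lemma}

\begin{proof}
For $\mb\in H$, the space $\ad\Lc_\mb$ preserves $\Mc$, hence also $[\Mc,\Mc]$. It follows as well that $[\Mc,\Lc]\subset\Mc+[\Mc,\Mc]$. Thus $\Mc+[\Mc,\Mc]$ is a nonzero graded ideal.
\end{proof}

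Let $(\mb_i)_{i\geq1}$ be a sequence in $\Supp\Lc$. We say that a homogeneous linear map $A:\Lc\to\Lc$, of any degree, is \emph{negligible along $(\mb_i)$} if, for each fixed $\pb\in\Z^n$,
\[
A(\Lc_{\mb_i+\pb})=0\qquad\text{for }i\gg0.
\]
The following argument is close to the one used for derivations of finite rank in \cite[Lemma 7]{M26b}.

\begin{lemma}\label{negligible}
If $\Lc$ is finitely generated, then every derivation $D$ which is negligible along $(\mb_i)$ is zero.
\end{lemma}

\begin{proof}
The negligible maps of a given degree form a vector space. If $A$ is negligible and $B$ is homogeneous, then $AB$ and $BA$ are negligible. Hence the homogeneous $x\in\Lc$ with $\ad x$ negligible span a graded ideal $\Jc$.

If $\Jc=\Lc$, then for $i\gg0$ the nonzero space $\Lc_{\mb_i}$ commutes with a finite set of homogeneous generators of $\Lc$. This is impossible because the center is zero. So $\Jc=0$. For homogeneous $x$, the map $\ad(Dx)=[D,\ad x]$ is negligible, whence $Dx\in\Jc=0$.
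\end{proof}

\section{Derivations of degree zero}\label{sec:der}

\noindent
In this section and the next one, \emph{$\Lc$ is an infinite-dimensional simple $\Z^n$-graded Lie algebra which is strongly Noetherian}.

\subsection{\it The rank of the support}

\

\medbreak\noindent
Subalgebras supported in rational half-planes are used in \cite[Section 6]{AM} to exclude infinite strings of roots. Allowing all real half-spaces gives a stronger conclusion.

\begin{lemma}\label{rank}
The subgroup generated by $\Supp\Lc$ is infinite cyclic.
\end{lemma}

\begin{proof}
Replacing $\Z^n$ by this subgroup, we may suppose that the support generates $\Z^n$. The support is infinite, so it contains a sequence $(\mb_i)$ such that $|\mb_i|\to\infty$ and $\mb_i/|\mb_i|$ converges to some $\xi\in\R^n$.

Suppose that $n\geq2$, and choose a nonzero linear form $\varphi$ on $\R^n$ with $\varphi(\xi)=0$. Apply Lemma \ref{linear} to the positive filtrations $\oplus_{\varphi(\mb)\geq s}\Lc_\mb$ and $\oplus_{\varphi(\mb)\leq-s}\Lc_\mb$. We obtain $\varepsilon>0$ such that every $\mb\in\Supp\Lc$ satisfies
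\[
\varphi(\mb)=0\qquad\text{or}\qquad|\varphi(\mb)|\geq\varepsilon|\mb|.
\]
For fixed $\pb\in\Z^n$, the ratio $\varphi(\mb_i+\pb)/|\mb_i+\pb|$ tends to $\varphi(\xi)=0$. Therefore, for $i\gg0$,
\begin{equation}\label{eq:wall}
\Lc_{\mb_i+\pb}\neq0\quad\Longrightarrow\quad\varphi(\mb_i+\pb)=0.
\end{equation}

Now take $\qb\in\Supp\Lc$ with $\varphi(\qb)\neq0$, and $0\neq x\in\Lc_\qb$. By \eqref{eq:wall} for $\pb$ and for $\pb+\qb$, one of the spaces $\Lc_{\mb_i+\pb}$ and $\Lc_{\mb_i+\pb+\qb}$ is zero when $i\gg0$. In either case $[x,\Lc_{\mb_i+\pb}]=0$. So $\ad x$ is negligible along $(\mb_i)$, and $x$ is central by Lemma \ref{negligible}, a contradiction.
\end{proof}

Choosing a suitable generator of this cyclic group, we assume until the end of Section \ref{sec:witt} that \emph{$\Lc$ is $\Z$-graded and $\dim\Lc^+=\infty$}.

\subsection{\it Locally nilpotent derivations}

\

\medbreak\noindent
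The filtration $F$ in the next proof appears in \cite[Lemma 8]{M26b}, which deals with nilpotent derivations. Here no bound on the order of nilpotency is available, and we compare $F$ with a second filtration.

\begin{lemma}\label{nilpotent}
Let $D$ be a derivation of $\Lc$ of degree zero which is nilpotent on each $\Lc_m$. Then $D=0$.
\end{lemma}

\begin{proof}
If $a=D^iu$ and $b=D^jv$ belong to $\Ker D$, then so does $[a,b]$, and the Leibniz rule gives $D^{i+j}[u,v]=\binom{i+j}{i}[a,b]$. Hence
\[
F^s\coloneqq\Ker D\cap\Image D^{\lceil s\rceil}
\]
is a positive filtration. Let $\varepsilon>0$ be the constant given for it by Lemma \ref{linear}.

Set $\nu(v)=\max\{j\geq0\mid D^jv\neq0\}$ for $v\neq0$, and $\nu(0)=-\infty$. The Leibniz rule also gives $\nu([u,v])\leq\nu(u)+\nu(v)$. Hence
\[
G^s\coloneqq\bigoplus_{m>0}\,\{v\in\Lc_m\mid\nu(v)\leq\varepsilon m-s\}
\]
is a positive filtration. Let $\eta>0$ be the constant given for it by Lemma \ref{linear}.

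Let $m>0$ be such that $D\Lc_m\neq0$. Since $D$ is nilpotent on $\Lc_m$, we have $F^1\cap\Lc_m\neq0$, and therefore $F^{\varepsilon m}\cap\Lc_m\neq0$. This means that $\nu(u)=\lceil\varepsilon m\rceil$ for some $u\in\Lc_m$. The element $v=Du$ then satisfies
\[
\varepsilon m-1\leq\nu(v)<\varepsilon m.
\]
By the second inequality $v$ lies in some $G^s$, hence in $G^{\eta m}$. The first inequality now gives $\eta m\leq1$.

Thus $D\Lc_m=0$ for all $m>1/\eta$. So $D$ is negligible along a sequence in $\Supp\Lc$ tending to $+\infty$, and Lemma \ref{negligible} applies.
\end{proof}

Let $\delta$ be the \emph{degree derivation}, which acts on $\Lc_m$ as multiplication by $m$.

\begin{cor}\label{scalar}
Every derivation $D$ of $\Lc$ of degree zero belongs to $K\delta$.
\end{cor}

\begin{proof}
Let $\Lc_{(m,\lambda)}$ be the generalized eigenspace of $D$ in $\Lc_m$ for $\lambda\in K$. These spaces define a grading of the Lie algebra $\Lc$ by $\Z\times K$. Its support generates a torsion-free group $\Gamma$, which is finitely generated because $\Lc$ is. So $\Gamma\simeq\Z^r$ for some $r$. The new grading refines the old one, hence $\Lc$ is a simple $\Z^r$-graded Lie algebra.

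By Lemma \ref{rank}, $\Gamma$ is generated by one element $(m_0,\lambda_0)$, and $m_0\neq0$ because $\Lc\neq\Lc_0$. So the derivation $D-(\lambda_0/m_0)\delta$ is nilpotent on each $\Lc_m$. It is zero by Lemma \ref{nilpotent}.
\end{proof}

\subsection{\it The component of degree zero}

\

\medbreak\noindent
The nonvanishing of $\Lc_0$ in the next lemma is an easy case of \cite[Lemma 22]{M86}. We prove it directly.

\begin{lemma}\label{Lzero}
We have $\Lc_0=Kh$, where $\ad h=\delta$.
\end{lemma}

\begin{proof}
The center of $\Lc$ is zero, so $\ad$ embeds $\Lc_0$ into $K\delta$ by Corollary \ref{scalar}. It remains to exclude the case $\Lc_0=0$.

Suppose that $\Lc_0=0$ and set $\Nc=[\Lc^+,\Lc^+]$. Since $\Lc^+$ is nonzero, positively graded and finitely generated, there is a largest $m>0$ with $\Lc_m\not\subset\Nc$. We show by induction on $j\geq0$ that
\[
[\Lc_{-j},\Lc_{m+j}]\subset\Nc.
\]
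This is trivial for $j=0$. For $j>0$, the space $\Lc_{m+j}$ is spanned by brackets $[a,b]$ of homogeneous elements of $\Lc^+$. For $y\in\Lc_{-j}$ we have
\[
[y,[a,b]]=[[y,a],b]-[[y,b],a].
\]
If $\deg a>j$, then $[[y,a],b]\in\Nc$. Otherwise $[[y,a],b]\in[\Lc_{-i},\Lc_{m+i}]$ with $0\leq i=j-\deg a<j$, and the induction hypothesis applies. The other term is symmetric.

Therefore $[\Lc,\Lc]\cap\Lc_m\subset\Nc$, which contradicts $[\Lc,\Lc]=\Lc$.
\end{proof}

\section{Witt subalgebras}\label{sec:witt}

\noindent
Set $T\coloneqq\{k>0\mid[\Lc_k,\Lc_{-k}]\neq0\}$. This set is nonempty, because $h\in[\Lc,\Lc]$ and $[\Lc_0,\Lc_0]=0$. For each $k\in T$, fix $x_k\in\Lc_k$ and $y_k\in\Lc_{-k}$ with $[x_k,y_k]=h$.

\subsection{\it Lowering operators}

\begin{lemma}\label{injective}
For $k\in T$ and $m>0$, the map $\ad y_k:\Lc_m\to\Lc_{m-k}$ is injective.
\end{lemma}

\begin{proof}
Suppose that $0\neq v\in\Lc_m$ and $[y_k,v]=0$. Set $v_j=(\ad x_k)^jv$ for $j\geq0$. Each $v_j$ is an eigenvector of $\ad h$ or zero, so induction gives $[y_k,v_j]\in Kv_{j-1}$ for $j\geq1$. Hence the graded subalgebra $\Nc\subset\Lc^+$ generated by the $v_j$ is stable under $\ad x_k$ and $\ad y_k$.

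The space $\Nc/[\Nc,\Nc]$ is nonzero because $\Nc$ is positively graded, and finite-dimensional because $\Nc$ is finitely generated. On this space $h=[x_k,y_k]$ acts as a commutator, so its trace is zero. But all its eigenvalues are positive integers, a contradiction.
\end{proof}

\begin{lemma}\label{lines}
For $k\in T$ and $j\geq0$, we have $\dim\Lc_{jk}=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{injective}, $(\ad y_k)^j$ embeds $\Lc_{jk}$ into $\Lc_0=Kh$. We have to show that $\Lc_{jk}\neq0$.

Let $g=\gcd T$ and $\Mc=\oplus_{m\notin g\Z}\Lc_m$. By the definition of $T$, the element $h$ does not lie in $\Mc+[\Mc,\Mc]$. So $\Supp\Lc\subset g\Z$ by Lemma \ref{MM}. Every large multiple of $g$ is a sum of elements of $T$, and $\Supp\Lc$ is not bounded above. Hence some $m\in\Supp\Lc$ can be written as
\[
m=jk+k_1+\dots+k_r\qquad\text{with }k_1,\dots,k_r\in T.
\]
By Lemma \ref{injective}, $(\ad y_{k_1})\cdots(\ad y_{k_r})$ embeds $\Lc_m$ into $\Lc_{jk}$.
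\end{proof}

\subsection{\it Construction of the subalgebra}

\

\medbreak\noindent
The elements $L_j=t^{j+1}\frac{\mathrm d}{\mathrm dt}$, $j\geq-1$, form a basis of $W(1)$, and $[L_i,L_j]=(j-i)L_{i+j}$. We recover these relations by the usual transitivity argument, cf. \cite{Kac}.

\begin{wtheorem}
The Lie algebra $\Lc$ has a subalgebra isomorphic to $W(1)$.
\end{wtheorem}

\begin{proof}
Fix $k\in T$ and set $e_{-1}=y_k$, $e_0=h/k$. By Lemmas \ref{injective} and \ref{lines}, we can define inductively a basis vector $e_j$ of $\Lc_{jk}$, for $j\geq1$, by the condition $[e_{-1},e_j]=(j+1)e_{j-1}$. It suffices to check that
\[
[e_i,e_j]=(j-i)e_{i+j}\qquad\text{for all }i,j\geq-1,
\]
where $e_{-2}=0$. This holds by construction if $i\leq0$ or $j\leq0$. For $i,j\geq1$, induction on $i+j$ gives
\begin{align*}
[e_{-1},[e_i,e_j]]&=(i+1)[e_{i-1},e_j]+(j+1)[e_i,e_{j-1}]\\
&=\big((i+1)(j-i+1)+(j+1)(j-i-1)\big)e_{i+j-1}\\
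&=(j-i)(i+j+1)e_{i+j-1}=[e_{-1},(j-i)e_{i+j}].
\end{align*}
The relation follows from Lemma \ref{injective}.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\subsection{\it The enveloping algebra of the Witt algebra}

\

\medbreak\noindent
The elements $u_m$ below are differentiators in the sense of Billig and Futorny \cite{BF}; see also \cite{CM} for the annihilators of tensor density modules. Pham and Timmins \cite{PT} showed that the nonzero two-sided ideals generated by a differentiator are not finitely generated on either side. For our purpose it is enough to let the $u_m$ act on one module, the extension of the trivial module by $K[t]$ given by the divergence cocycle.

\begin{proof}[Proof of Theorem \ref{thm:SW}]
Write $\partial=\frac{\mathrm d}{\mathrm dt}$. Let $W(1)$ act on $E=K[t]\oplus Kz$ by
\[
(f\partial).p=fp'\quad\text{for }p\in K[t],\qquad\qquad(f\partial).z=f'.
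\]
This is a module structure, because $[f\partial,g\partial]=(fg'-gf')\partial$ and $(fg'-gf')'=fg''-gf''$. For $m\geq0$, set
\[
u_m=L_{m+1}L_{-1}-2L_mL_0+L_{m-1}L_1\in U(W(1)).
\]
For all $j\geq0$ we have
\[
u_m.t^j=j\big((j-1)-2j+(j+1)\big)t^{j+m}=0.
\]
On the other hand $L_{-1}.z=0$, $L_0.z=1$ and $L_1.z=2t$, so $u_m.z=2t^m$. Thus $u_m.E=Kt^m$, and the right ideal $I_N=\sum_{m=0}^Nu_mU(W(1))$ satisfies
\[
I_N.E=K\oplus Kt\oplus\dots\oplus Kt^N.
\]
Hence the chain $I_0\subset I_1\subset I_2\subset\cdots$ is strictly increasing.
\end{proof}

\subsection{\it End of the proof}

\begin{mtheorem}
If $\Lc$ is a simple $\Z^n$-graded Lie algebra and $\dim\Lc=\infty$, then $U(\Lc)$ is not Noetherian.
\end{mtheorem}

\begin{proof}
Suppose that $U(\Lc)$ is Noetherian. Then $\Lc$ is strongly Noetherian by Lemma \ref{basic}, so it contains a copy of $W(1)$ by Theorem \ref{thm:witt}. By Lemma \ref{basic} again, $U(W(1))$ is Noetherian. This contradicts Theorem \ref{thm:SW}.
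\end{proof}

\begin{remark}
As observed at the end of \cite{AM}, it is enough to assume $\Lc\neq\Lc_0$ instead of $\dim\Lc_\mb<\infty$ for all $\mb$. Indeed, let $\Lc$ be strongly Noetherian. For $\mb\neq0$ the subalgebra $\oplus_{j\geq1}\Lc_{j\mb}$ is finitely generated, so $\dim\Lc_\mb<\infty$. The proof of Lemma \ref{MM} does not use the dimensions of the components. Applied with $H=0$, it shows that the components of nonzero degree generate $\Lc$, hence finitely many of them do. Since the center is zero, $\Lc_0$ acts faithfully on the sum of these, and so $\dim\Lc_0<\infty$.
\end{remark}

\end{document}
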